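\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}

\title{How to repair a tropical elliptic cubic with two linear modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cycle of a tropical plane elliptic cubic can be shorter than the
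$j$-invariant predicts. Cueto and Markwig showed that linear tropical
modifications repair this defect in dimension at most $4$. We give a short
proof of their theorem. A finite recursion brings the cubic close to Hesse
form, and two of the three resulting linear forms are the required
modifications. The length of the new cycle is read off from a triangle. The
argument also shows that an affine change of coordinates of the plane is
always enough.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

How much a tropical curve remembers about an algebraic curve depends on the
coordinates used to compute it. Tropical modifications, introduced by
Mikhalkin~\cite{Mi06}, recover lost information by adjoining new coordinates.
For an elliptic curve with bad reduction there is a numerical test of success:
the tropical curve should have a cycle of lattice length $-\val(j)$.

Katz, H.~Markwig and T.~Markwig~\cite{KMM08} proved that a plane cubic whose
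tropicalization has a cycle passes this test if its coefficients are generic.
For special coefficients the cycle is too short. Cueto and
Markwig~\cite[Theorem~4.1]{CM16} showed that it can then be repaired
recursively, by linear tropical modifications, in an ambient space of dimension
at most $4$. They locate a vertex with vanishing local discriminant, using
either Berkovich skeleta or a factorization of initial forms of
$A$-discriminants, and they lengthen the cycle at that vertex. A case analysis
of Newton subdivisions then merges the successive modifications into an affine
change of coordinates and two new variables.

Other constructions replace the given embedding by a projectively or abstractly
isomorphic one. Baker, Payne and Rabinoff~\cite[Theorem~6.2]{BPR16} use Tate's
uniformization to find a plane model whose cycle is a triangle of the correct
length. Helminck~\cite{He19} obtains such a model from minimal Weierstrass
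equations, and checks the length by computing its $j$-invariant. Chan and
Sturmfels~\cite{CS13} compute the inflection points of a cubic by means of the
Hesse pencil and move it projectively into honeycomb form. These results do not
keep the line at infinity in place. Expressing a projective change of
coordinates by linear modifications takes three new variables, and so leads to
dimension~$5$.

In this note we prove the theorem of Cueto and Markwig in two steps, neither of
which involves a case analysis. First, we repeat one explicit substitution
until the cubic is close to the Hesse form
$u_0u_1u_2+a_0u_0^3+a_1u_1^3+a_2u_2^3$. Second, we exchange one of the three
forms $u_i$ for the equation of the line at infinity. If we discard the form
that contributes most to this equation, then one side of the tropical Hesse
triangle stays in place, and the other two are bent without any change of
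length. The only inputs are Kapranov's theorem and the classical invariants of a
Hesse cubic. We use neither Berkovich theory, nor $A$-discriminants, nor any
result of~\cite{CM16} or~\cite{KMM08}.

The first step is the successive approximation familiar from Hensel's lemma,
and we claim no novelty for this technique. The tropical Hesse triangle was
studied by Kajiwara, Kaneko, Nobe and Tsuda~\cite{KKNT09} and by
Nobe~\cite{No11}. Comparing the cycle with the $j$-invariant on a normal form
is the approach of~\cite{CS13,He19}. Our contribution is the exchange step. It
lowers the dimension bound from $4$ to $2$ when affine changes of coordinates
are allowed, as they are in~\cite{CM16}, and it gives dimension $4$ without
them.

Section~\ref{sec:prelim} fixes notation and states the facts we use.
Section~\ref{sec:repair} contains the theorem, its proof and the resulting
algorithm. In Section~\ref{sec:examples} we work out an example, compare the new
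cycle with the old one, and treat cubics whose tropicalization has no cycle.

\section{Preliminaries}\label{sec:prelim}

We work over the field $K=\CC\{\!\{t\}\!\}$ of Puiseux series, with valuation
ring $R$, and we use the max-convention. Capital letters denote tropical
coordinates.

\subsection{Tropical curves and linear modifications}\label{ssec:trop}

The tropicalization $\Trop(I)\subset\RR^n$ of an ideal $I$ is the closure of
the set of points $-\val(P)$, where $P\in(K^*)^n$ is a zero of $I$. For a single
polynomial $\sum_\nu c_\nu x^\nu$, \emph{Kapranov's
theorem}~\cite[\S3.1]{MS15} states that this is the set of points $W$ at which
$\max_\nu\{\nu\cdot W-\val(c_\nu)\}$ is attained at least twice, and that every
such $W\in\QQ^n$ equals $-\val(P)$ for some zero $P\in(K^*)^n$.

A \emph{cycle} is a simple closed polygonal curve. Lengths are lattice lengths,
so a path whose velocity vectors are primitive integer vectors has unit speed.
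The complement of a tropical plane curve consists of the convex regions on
which a single term attains the maximum. Such a region is bounded exactly when
the exponent of this term is interior to the Newton polygon. Hence a tropical
plane cubic has at most one cycle, namely the boundary of the region of the
term~$xy$.

A \emph{linear tropical modification} is the tropicalization of the operation
of adjoining a coordinate $z=f(x,y)$, with $f$ of degree one. It replaces
$\RR^2$ by $\Trop(z-f)\subset\RR^3$, and is said to be taken along the line
$\Trop(f)$. Two such modifications re-embed the curve $g=0$ by the ideal
\[
I_{g,f_1,f_2}=\langle g,\ z_1-f_1,\ z_2-f_2\rangle\subset K[x,y,z_1,z_2].
\]

Affine changes of coordinates also arise in this way. Replacing $x$ by $x+c$ or
$x+cy$, or replacing $y$ by $y+c$ or $y+cx$, amounts to a modification along a
vertical, horizontal or slope one line, followed by a coordinate projection. By
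Gaussian elimination, each invertible affine map is a composition of such
replacements and a rescaling of the variables. The rescaling only translates
the tropical curve.

\subsection{The $j$-invariant of a plane cubic}\label{ssec:j}

A \emph{plane elliptic cubic} is given by a polynomial $g\in K[x,y]$ of degree
three whose homogenization $G=x_0^3\,g(x_1/x_0,x_2/x_0)$ defines a smooth
projective curve. Let $u=(u_0,u_1,u_2)$ be a basis of the space of linear forms
in $x_0,x_1,x_2$, such that the monomial $u_0u_1u_2$ occurs in $G$. Up to a
constant factor, which we always ignore, we can write
\begin{equation}\label{eq:G}
G=u_0u_1u_2+\sum_i a_i\,u_i^3+\sum_{k\neq l}b_{kl}\,u_k^2u_l .
\end{equation}
The $j$-invariant does not depend on the basis. It equals $c_4^3/\Delta$, where
the classical invariants $c_4$ and $\Delta$ are polynomials over $\QQ$ in the
coefficients of the cubic form~\cite{ART05}. If all $b_{kl}$ vanish, then
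\begin{equation}\label{eq:hesse}
c_4=1-216\,q\qquad\text{and}\qquad \Delta=-q\,(1+27q)^3,
\qquad\text{where } q=a_0a_1a_2 .
\end{equation}
The resulting expression for $j/1728$ is \cite[(14)]{BM17}, with
$k^3=-1/(27q)$.

\section{Repairing the cycle of a tropical elliptic cubic}\label{sec:repair}

Throughout this section $g$ defines a plane elliptic cubic, and we set
$L=-\val(j(g))$.

\begin{theorem}\label{thm:main}
Assume that $\Trop(g)$ contains a cycle. Then $L>0$, and a finite recursion
produces polynomials $f_1,f_2$ of degree one, defined over the field generated
by the coefficients of $g$, with the following properties.
\begin{enumerate}[(i)]
\item The tropical curve $\Trop(I_{g,f_1,f_2})\subset\RR^4$ contains a cycle
$\Gamma$ of length $L$.
\item The affine map $(f_1,f_2)$ has an inverse $\psi$, and the projection to
the coordinates $(Z_1,Z_2)$ maps $\Gamma$ isometrically onto the unique cycle
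of the tropical plane cubic $\Trop(g\circ\psi)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
This contains \cite[Theorem~4.1]{CM16}. The repaired embedding constructed
there consists of an affine change of coordinates followed by at most two
linear modifications, all defined over a field $\CC(\!(t^{1/N})\!)$ that
contains the coefficients of $g$; see \cite[Algorithm~1]{CM16}. Part~(ii) gives
such an embedding, with a unique cycle, for which the last two modifications
are not needed. By Section~\ref{ssec:trop}, it is reached through modifications
along vertical, horizontal and slope one lines, and projections, without ever
exceeding dimension $3$. Part~(i) shows in addition that a cycle of length $L$
can be obtained in dimension $4$ while keeping both $x$ and $y$.
\end{remark}

The proof consists of two lemmas. The first constructs a basis of the following
kind, and the second extracts $f_1$ and $f_2$ from it.

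\begin{definition}
A basis $u$ is an \emph{approximate Hesse basis} if the coefficients
in~\eqref{eq:G} satisfy
\[
\val(a_i)>0\quad\text{for all } i,\qquad\text{and}\qquad
\val(a_0a_1a_2)=L<\val(b_{kl})\quad\text{for all } k\neq l .
\]
\end{definition}

Our recursion absorbs the terms $b_{kl}u_k^2u_l$ into the product $u_0u_1u_2$.
One step replaces $u$ by
\begin{equation}\label{eq:step}
u_i'=u_i+b_{kl}\,u_k+b_{lk}\,u_l,\qquad\text{where }\{i,k,l\}=\{0,1,2\},
\end{equation}
and then recomputes the coefficients in~\eqref{eq:G}.

\begin{lemma}\label{lem:recursion}
Suppose that all $a_i$ and $b_{kl}$ have valuation at least $\eps\in\QQ_{>0}$.
Then $L>0$, and $\lfloor L/\eps\rfloor$ steps~\eqref{eq:step} turn $u$ into an
approximate Hesse basis.
\end{lemma}

\begin{proof}
By~\eqref{eq:hesse}, the hypothesis gives $c_4\equiv1$ and $\Delta\equiv0$
modulo $t^\eps R$. Hence $L=\val(\Delta)>0$.

Suppose that $\val(b_{kl})\geq n\eps$ for all $k\ne l$, where $n\geq 1$. The
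matrix of~\eqref{eq:step} is congruent to the identity modulo $t^{n\eps}$, so
$u'$ is a basis and $R[u']=R[u]$. In this ring, modulo $t^{(n+1)\eps}$, we have
\[
u_0'u_1'u_2'\equiv u_0u_1u_2+\sum_{k\neq l}b_{kl}\,u_k^2u_l
\qquad\text{and}\qquad a_i(u_i')^3\equiv a_iu_i^3 .
\]
Therefore $G\equiv u_0'u_1'u_2'+\sum_i a_i(u_i')^3$. The coefficient of
$u_0'u_1'u_2'$ in $G$ is a unit. After dividing by it, the new coefficients
satisfy $\val(a_i')\geq\eps$ and $\val(b_{kl}')\geq(n+1)\eps$.

After $\lfloor L/\eps\rfloor$ steps, the hypothesis of the lemma still holds and
all $b_{kl}$ have valuation greater than $L$. By~\eqref{eq:hesse}, the
difference between $\Delta$ and $-q(1+27q)^3$ then has valuation greater than
$L=\val(\Delta)$. Since $1+27q$ is a unit, we conclude that $\val(q)=L$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $u$ be an approximate Hesse basis and write $x_0=\sum_i\lambda_iu_i$. Number
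the basis so that
\begin{equation}\label{eq:weights}
w_i=\tfrac13\val(a_i)-\val(\lambda_i)\in\QQ\cup\{-\infty\}
\end{equation}
is largest for $i=0$. Then $f_1=u_1(1,x,y)$ and $f_2=u_2(1,x,y)$ have properties
(i) and (ii) of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Since $\lambda_0\neq0$, the forms $x_0,u_1,u_2$ are linearly independent, so the
affine map $(f_1,f_2)$ has an inverse $\psi$. We first construct a closed path
in $\Trop(I_{g,f_1,f_2})$, and then we measure it.

Set $m=L/3$ and
\[
T=\{s\in\RR_{\geq0}^3: s_0+s_1+s_2=m\},\qquad
U_i(s)=\tfrac13\val(a_i)-s_i .
\]
On the triangle $T$ we have $U_0+U_1+U_2=0$ and $U_i\leq m$. Thus, at the point
$U(s)$, the term $u_0u_1u_2$ of~\eqref{eq:G} has tropical value $0$, the term
$a_iu_i^3$ has value $-3s_i\leq 0$, and the term $b_{kl}u_k^2u_l$ has value at
most $L-\val(b_{kl})<0$. If $s\in\partial T$, the maximum is attained at least
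twice. By Kapranov's theorem, for each rational $s\in\partial T$ there is a zero
$P_s\in K^3$ of $G$ with $-\val(u_i(P_s))=U_i(s)$ for all~$i$.

For a nonzero linear form $\ell=\sum_i\mu_iu_i$, put
$F_\ell(s)=\max_i\{U_i(s)-\val(\mu_i)\}$. No difference $s_k-s_l$ with $k\ne l$
is constant on a side of $T$, so this maximum is attained only once at all but
finitely many points of $\partial T$. Hence $-\val(\ell(P_s))=F_\ell(s)$ for all
but finitely many rational $s\in\partial T$. We apply this to the forms in
$(x,y,z_1,z_2)=(x_1,x_2,u_1,u_2)/x_0$. It follows that the continuous map
\begin{equation}\label{eq:phi}
\varphi=(F_{x_1}-F_{x_0},\ F_{x_2}-F_{x_0},\ U_1-F_{x_0},\ U_2-F_{x_0})
\colon\ \partial T\longrightarrow\RR^4
\end{equation}
sends a dense subset of $\partial T$, and hence all of $\partial T$, into the
closed set $\Trop(I_{g,f_1,f_2})$. Let $\Gamma$ be its image. The projection of
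$\Gamma$ to the last two coordinates lies in $\Trop(g\circ\psi)$.

Write $F_{x_0}=w_0-h$, where $h(s)=\min_i\{s_i+w_0-w_i\}$. Since $w_0$ is
maximal, we have $h\geq0$ on $T$, and $h=0$ on the side $s_0=0$. After a
translation, the last two coordinates of $\varphi$ are
\[
Z_1=h(s)-s_1,\qquad Z_2=h(s)-s_2 .
\]
We split $\partial T$ into two arcs.
\begin{itemize}
\item The side $s_0=0$ is parametrized by $Z_1=-s_1\in[-m,0]$. On this side,
$Z_1+Z_2=-m$.
\item The union of the other two sides is parametrized by
$Z_1-Z_2=s_2-s_1\in[-m,m]$. Away from its two endpoints,
$Z_1+Z_2=2h+s_0-m>-m$.
\end{itemize}
So $(Z_1,Z_2)$ is injective on $\partial T$, and both $\Gamma$ and its
projection are cycles.

On each arc the $s_i$, and therefore all coordinates of $\varphi$, are piecewise
affine functions of the parameter with integer slopes. The velocity vectors of
$\varphi$ and of $(Z_1,Z_2)$ are thus integer vectors on which the linear form
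$Z_1$, respectively $Z_1-Z_2$, takes the value $1$. Such vectors are primitive.
Hence both cycles are traversed with unit speed, and both have length $m+2m=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We rescale $x$ and $y$ by rational powers of $t$ so that the origin lies in the
open region bounded by the cycle of $\Trop(g)$. Then the coefficient of $xy$ has
strictly smaller valuation than all other coefficients of $g$. Thus
Lemma~\ref{lem:recursion} applies to $u=(x_0,x_1,x_2)$ and yields an approximate
Hesse basis, from which Lemma~\ref{lem:exchange} gives $f_1$ and $f_2$.

It remains to check the field of definition. Multiplying the $u_i$ by nonzero
constants multiplies the $u_i'$ in~\eqref{eq:step} by the same constants. So, up
to constant factors, we get the same $f_1,f_2$ by running the recursion without
the initial rescaling, and this uses only field operations on the coefficients
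of $g$. The rescaling and the constant factors only translate the tropical
curves.
\end{proof}

We summarize the construction.

\begin{algorithm}\label{alg:repair}
The input is a plane elliptic cubic $g$ such that $\Trop(g)$ contains a cycle.
\begin{enumerate}
\item Rescale $x$ and $y$ so that the cycle surrounds the origin, and set
$u=(x_0,x_1,x_2)$.
\item Repeat~\eqref{eq:step} until all $b_{kl}$ have valuation greater than $L$.
\item Discard a form $u_i$ whose weight~\eqref{eq:weights} is maximal. Return
the other two, evaluated at $(1,x,y)$.
\end{enumerate}
\end{algorithm}

\section{An example and further results}\label{sec:examples}

Nothing in this section is needed for Theorem~\ref{thm:main}. We begin with an
example showing that the choice of the discarded form matters.

\begin{example}
Consider the cubic
\[
g=xy(1-ty)+t(1-ty)^3+t\,x^3+t^7y^3 .
\]
In the basis $u=(x_0-tx_2,\,x_1,\,x_2)$ all $b_{kl}$ vanish and
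$(a_0,a_1,a_2)=(t,t,t^7)$, so $L=9$. Discarding $u_0$ would return the original
coordinates $x,y$. The cycle of $\Trop(g)$ has vertices $(1,1)$, $(-2,1)$ and
$(0,-1)$, and its length is only $3+2+1=6$.

Since $x_0=u_0+tu_2$, the weights~\eqref{eq:weights} are $1/3$, $-\infty$ and
$4/3$. We therefore discard $u_2$, and we use the coordinates $z_1=x$ and
$z_2=1-ty$. The new equation is
\[
t\,(g\circ\psi)=z_1z_2(1-z_2)+t^2z_1^3+t^2z_2^3+t^5(1-z_2)^3 .
\]
Its cycle has vertices $(1,0)$, $(-2,0)$, $(-4,-1)$ and $(-1,-4)$, and its
length is $3+1+3+2=9$.
\end{example}

Next we show that $\Gamma$ prolongs the cycle we started with.

\begin{proposition}
For the output of Algorithm~\ref{alg:repair}, the projection of $\Gamma$ to the
coordinates $(X,Y)$ contains the cycle of $\Trop(g)$.
\end{proposition}

\begin{proof}
We use the notation from the proof of Lemma~\ref{lem:exchange}, but we keep the
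numbering of $u$ given by the recursion. The matrix expressing $(x_0,x_1,x_2)$
in terms of $u$ is then congruent to the identity modulo $t^\eps$. For
$s\in\partial T$, let $M=\max_iU_i(s)$. We get $F_{x_i}(s)=M$ if $U_i(s)=M$, and
$F_{x_i}(s)<M$ otherwise.

Identify $\RR^3/\RR(1,1,1)$ with the $(X,Y)$-plane. Since all $\val(a_i)$ are
positive, the triangle $U(T)$ contains the origin in its interior. In
particular, for $s\in\partial T$ the $U_i(s)$ are not all equal. By the previous
paragraph, the segment from $U(s)$ to $(F_{x_0},F_{x_1},F_{x_2})(s)$ avoids the
origin. Hence the projection of~\eqref{eq:phi} is a loop in $\Trop(g)$ that
winds once around the origin.

If this loop missed a point of the cycle of $\Trop(g)$, then by compactness it
would miss an interior point of an edge of that cycle. Through this point we
could pass from the origin into an unbounded region of
$\RR^2\smallsetminus\Trop(g)$ without meeting the loop. The winding number
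would then be zero, a contradiction.
\end{proof}

Finally, Cueto and Markwig ask in \cite[Section~5]{CM16} whether linear
modifications can make the cycle of a cubic with bad reduction appear when
$\Trop(g)$ has none. We combine Lemma~\ref{lem:exchange} with the Newton polygon
argument of \cite[Section~2]{CS13} to see that two modifications suffice.

\begin{corollary}
For every plane elliptic cubic $g$ with $L=-\val(j(g))>0$, there are
$f_1,f_2\in K[x,y]$ of degree one with properties (i) and (ii) of
Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
The polynomial $j(g)\,q(1+27q)^3+(1-216q)^3$ in the unknown $q$ has constant
term $1$, and its other four coefficients have valuation $-L$. So it has a root
$q\in K$ of valuation $L$. By~\eqref{eq:hesse}, the cubic
$u_0u_1u_2+q^{1/3}(u_0^3+u_1^3+u_2^3)$ is smooth and has $j$-invariant $j(g)$.
Smooth plane cubics over $K$ with equal $j$-invariants are projectively
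equivalent. Hence $G$ has an approximate Hesse basis, and
Lemma~\ref{lem:exchange} applies.
\end{proof}

\end{document}
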